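\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\stackrel{\mathcal{D}}{\to}}
\newcommand{\conp}{\stackrel{\mathbb{P}}{\to}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{U-Statistics and Leading Eigenvalues in High Dimensions:
Asymptotic Independence from Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam, D\"ornemann and Dette proved a joint central limit theorem for the
two-sample Frobenius norm statistic of Li and Chen and the supercritical
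eigenvalues of the two sample covariance matrices. The marginal limits were
known, and the content of their theorem is that these limits are independent.
We give a short proof. The sum of the largest singular values of a matrix is a
norm. When one entry is resampled, the error in linearizing a norm is
nonnegative, and the expected errors add up to exactly the expected norm.
Together with a covariance identity, this yields the independence without
resolvents, truncation or martingales, and without any condition on the spikes.
\end{abstract}

AMS subject classification: 15A18, 60F05, 62H15

Keywords and phrases: Asymptotic independence, convexity, Ky Fan norms, spiked
covariance matrices, two-sample tests.

\section{Introduction}

Two large covariance matrices may differ slightly in many directions, or
substantially in a few. The $U$-statistic of Li and Chen \cite{LC} estimates
their squared Frobenius distance and is suited to the first situation. The
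leading sample eigenvalues are suited to the second, and Zhang, Zheng, Pan and
Zhong \cite{ZZPZ} proved a central limit theorem for them in a general spiked
model. To use both statistics in one test, one needs their joint distribution.

Asymptotic independence of spiked eigenvalues and the trace was shown in
\cite{LHY}, and \cite{ZZPZ} extended it to linear spectral statistics. Lam,
D\"ornemann and Dette \cite{LDD} settled the case of the Li--Chen statistic and
based a Fisher combination test on the result. Their proof, the only one we are
aware of, replaces the eigenvalues by quadratic forms in resolvents, truncates
the entries and restricts to events of high probability. It then merges the
martingale decompositions from the proofs in \cite{LC} and \cite{ZZPZ}, and shows
that five families of cross terms are negligible.
\medskip

\noindent\textbf{Problem formulation.}
We observe two independent samples $x_1^{(i)},\dots,x_n^{(i)}\in\R^p$, $i=1,2$,
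with $p$ proportional to $n$. Throughout, their covariance matrices satisfy
\[
 \mathsf H_0:\ \Sigma_n^{(1)}=\Sigma_n^{(2)}=:\Sigma .
\]
The aim is to show that the Li--Chen statistic and the $\sqrt n$-scaled
differences of the leading sample eigenvalues converge jointly to independent
Gaussian limits.
\medskip

\noindent\textbf{Main contributions.}
We give a new proof of Theorems 2.1 and 2.3 of \cite{LDD} under their original
assumptions. Like \cite{LDD}, we rely on the two marginal limit theorems, but we
need only their statements.
\begin{enumerate}
\item We replace eigenvalue perturbation theory by one identity, equation
\eqref{eq_key}, which computes the total linearization error of an arbitrary
seminorm of the data matrix.
\item We reduce the independence to the fact that the gradient of the
$U$-statistic, viewed as a matrix, has small operator norm. The only result from
random matrix theory used for this is the bound $\E\|Z\|=O(\sqrt n)$ for a matrix
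with independent entries.
\item As a by-product, the independence holds for all bounded $\Sigma$. The
spikes need not be simple, separated or supercritical.
\end{enumerate}
Several ingredients are borrowed. The covariance identity \eqref{eq_cov} is an
integral form of Lemma 2.3 of Chatterjee \cite{Ch}. On Gaussian space, Pimentel
\cite{Pi} and Tudor \cite{Tu} derive asymptotic independence from the near
orthogonality of gradients. Comparing a resampled convex function with its
tangent plane is familiar from the Efron--Stein proof of the convex Poincar\'e
inequality \cite[Chapter 3]{BLM}.
\medskip

\noindent\textbf{Outline.}
Section \ref{sec_results} defines the statistics and states the results, and
Section \ref{sec_proofs} proves them. Appendix \ref{sec_app} states the quoted
theorems and checks that the eigenvalue limit of \cite{ZZPZ} is unaffected by
subtracting the sample mean.

\section{Joint limits in the spiked covariance model}\label{sec_results}

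Let $\bar x^{(i)}$ be the mean of the $i$th sample, let
\[
 S_n^{(i)}=\frac1n\sum_{k=1}^n(x_k^{(i)}-\bar x^{(i)})(x_k^{(i)}-\bar x^{(i)})^\top ,
\]
and let $\lambda_1^{(i)}\ge\dots\ge\lambda_p^{(i)}$ be the eigenvalues of
$S_n^{(i)}$. We write $\lambda_j(A)$ for the $j$th largest eigenvalue of a
symmetric matrix $A$, $\|\cdot\|$ for the Euclidean and operator norms, and
$\|\cdot\|_F$ for the Frobenius norm.

\subsection{Methodology}

\textbf{Frobenius norm.}
The statistic of \cite{LC} is $L_n=B_n^{(1)}+B_n^{(2)}-2C_n$. With
$q_{jk}^{(i)}=x_j^{(i)\top}x_k^{(i)}$ and $q_{jk}=x_j^{(1)\top}x_k^{(2)}$, its
parts are
\begin{align*}
 B_n^{(i)}&=\frac1{(n)_2}\sum_{j,k}^\star(q_{jk}^{(i)})^2
 -\frac2{(n)_3}\sum_{j,k,l}^\star q_{jk}^{(i)}q_{kl}^{(i)}
 +\frac1{(n)_4}\sum_{j,k,l,r}^\star q_{jk}^{(i)}q_{lr}^{(i)},\\
 C_n&=\frac1{n^2}\sum_{j,k}q_{jk}^2
 -\frac1{n\,(n)_2}\sum_{j\ne l}\sum_k(q_{jk}q_{lk}+q_{kj}q_{kl})
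 +\frac1{(n)_2^2}\sum_{j\ne l}\sum_{k\ne r}q_{jk}q_{lr},
\end{align*}
where $(n)_r=n(n-1)\cdots(n-r+1)$ and a star indicates distinct indices. (We take
$C_n$ from \cite{LC}, as its display in \cite{LDD} has misprints.) The statistic
$L_n$ is invariant under a shift of either sample \cite[Section 2]{LC}. Put
\[
 T_{n,1}=L_n/\hat\sigma_{n,1},\qquad
 \hat\sigma_{n,1}=\tfrac2n\big(B_n^{(1)}+B_n^{(2)}\big).
\]

\noindent\textbf{Leading eigenvalues.}
For fixed $m$, put
\[
 \tilde T_{n,2,m}=\sqrt n\,\big(\lambda_j^{(1)}-\lambda_j^{(2)}\big)_{j\le m},
 \qquad T_{n,2}=\tilde T_{n,2,1}/\hat\sigma_{n,2}.
\]
The estimator $\hat\sigma_{n,2}$ is described after \eqref{eq_V}.

\subsection{Theoretical results}

\textbf{Assumptions.}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $p/n\to y\in(0,\infty)$.
\item\label{A2} $x_k^{(i)}=\Sigma^{1/2}z_k^{(i)}+\mu^{(i)}$ with nonrandom
$\mu^{(i)}$. For each $i$, the coordinates of $z_1^{(i)},\dots,z_n^{(i)}$ are
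i.i.d.\ from a fixed law with mean $0$, variance $1$, fourth moment
$\gamma_4^{(i)}$ and finite eighth moment.
\item\label{A3} The spectral distribution of $\Sigma$ converges weakly to a law
$H$, and $\liminf_n\lambda_p(\Sigma)>0$.
\item\label{A4} For a fixed $K$, the $K$ largest eigenvalues
$\alpha_1>\dots>\alpha_K$ of $\Sigma$ do not depend on $n$ and satisfy
$\inf_n(\alpha_K-\lambda_{K+1}(\Sigma))>0$. They are supercritical, that is,
$\psi'(\alpha_j)>0$ for
\[
 \psi(\alpha)=\alpha+y\alpha\int\frac{t}{\alpha-t}\,dH(t).
\]
\item\label{A5} For the corresponding unit eigenvectors $u_j=(u_{aj})_{a\le p}$,
the sums $\kappa_{jk,n}=\sum_a u_{aj}^2u_{ak}^2$ have limits $\kappa_{jk}$,
$j,k\le K$.
\end{enumerate}
Define $K\times K$ matrices $V^{(1)},V^{(2)}$ by
\begin{equation}\label{eq_V}
 V_{jk}^{(i)}=(\gamma_4^{(i)}-3)\,\alpha_j\alpha_k\,\psi'(\alpha_j)\psi'(\alpha_k)\,\kappa_{jk}
 +2\alpha_j^2\psi'(\alpha_j)\,\mathbf 1\{j=k\},
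\end{equation}
and let $\Sigma_{E,m}$ be the upper left $m\times m$ block of $V^{(1)}+V^{(2)}$.
The estimator $\hat\sigma_{n,2}^2$ is obtained from the formula for
$V_{11}^{(1)}+V_{11}^{(2)}$ by inserting consistent estimators of $\alpha_1$,
$\psi'(\alpha_1)$, $\kappa_{11,n}$ and $\gamma_4^{(i)}$. In \cite{LDD}, these
estimators and their consistency are taken from \cite[Theorem 3.1]{BD},
\cite[Section 2]{ZZPZ} and \cite{DD}. Their form plays no role here, and any
consistent choice is allowed.

The following two statements are Theorems 2.1 and 2.3 of \cite{LDD}.

\begin{theorem}\label{thm_one}
Under $\mathsf H_0$ and \ref{A1}--\ref{A4} with $K=1$,
\[
 (T_{n,1},T_{n,2})\cond\mathcal N_2(0,I_2).
\]
\end{theorem}

\begin{theorem}\label{thm_many}
Under $\mathsf H_0$ and \ref{A1}--\ref{A5}, for every $m\le K$,
\[
 (T_{n,1},\tilde T_{n,2,m})\cond
 \mathcal N_{m+1}\left(0,\begin{pmatrix}1&0\\0&\Sigma_{E,m}\end{pmatrix}\right).
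\]
\end{theorem}

We deduce both from a factorization of characteristic functions. For complex
random variables we write $\Cov(F,G)=\E[FG]-\E[F]\E[G]$, without conjugation.

\begin{theorem}\label{thm_ind}
Assume $\mathsf H_0$, \ref{A1}, \ref{A2} and $\sup_n\|\Sigma\|<\infty$. For every
fixed $m$ and all real numbers $s$ and $c_j^{(i)}$,
\[
 \Cov\Big(\exp(\ii sL_n),\
 \exp\Big(\ii\sum_{i=1}^2\sum_{j=1}^m c_j^{(i)}\sqrt{n\lambda_j^{(i)}}\Big)\Big)\to0 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm_ind} covers repeated spikes, which \cite{LDD} examine by
simulation. It concerns eigenvalue fluctuations of order $n^{-1/2}$, and says
nothing about the smaller fluctuations at the edge of the bulk.
\end{remark}

\section{Proofs}\label{sec_proofs}

\subsection{Outline for the proofs}

The covariance of two functions of a random matrix is, up to linearization
errors, an average of inner products of their gradients. The gradient of the sum
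of the $j$ largest singular values has bounded trace norm, while the gradient of
the leading part of $L_n$ has operator norm of order $n^{-1/2}$. Their inner
product is therefore small. The one delicate point is the linearization error of
the singular values, and convexity controls it.

We use the following notation. The symbol $\lesssim$ hides constants that do not
depend on $n$ or on running indices. Let $Z=(Z^{(1)},Z^{(2)})=(z_1,\dots,z_{2n})$
be the $p\times2n$ matrix with columns $z_k^{(i)}$. Put $\varepsilon_k=1$ for
$k\le n$ and $\varepsilon_k=-1$ for $k>n$. Theorem \ref{thm_Latala} and the
Marcinkiewicz--Zygmund inequality give
\begin{equation}\label{eq_basic}
 \E\|Z\|\lesssim\sqrt n,\qquad \E(v^\top z_k)^8\lesssim\|v\|^8\quad(v\in\R^p).
\end{equation}
Matrix positions are denoted by $e=(a,k)$, and $\langle A,B\rangle=\sum_eA_eB_e$.
Let $\xi=(\xi_e)$ be a copy of $Z$, independent of all other variables. The
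symbols $\E_\xi$ and $\Cov_\xi$ refer to integration over $\xi$ alone. For a
matrix $W$, let $W^e$ be $W$ with the entry $W_e$ replaced by $\xi_e$. For a
function $F$ of $Z$, define the $p\times2n$ arrays
\[
 d_e=\xi_e-Z_e,\qquad \Delta_eF=F(Z^e)-F(Z),\qquad (DF)_e=\E_\xi[\xi_e\,\Delta_eF].
\]
The matrix $DF$ serves as the gradient of $F$. Finally, for a random array $b$,
put $[b]_q=(\sum_e\E|b_e|^q)^{1/q}$. These are $L^q$ norms on a product space, so
H\"older's inequality applies to them.

\subsection{Proofs of Theorems \ref{thm_one}--\ref{thm_ind}}

We need three lemmas, all under the assumptions of Theorem \ref{thm_ind}. The
first contains the main idea.

\begin{lemma}\label{lem_norm}
Let $f$ be a linear combination, with fixed real coefficients, of a fixed number
of seminorms $N$ on $\R^{p\times2n}$ that satisfy $N(A)\lesssim\|A\|$. Then,
uniformly over bounded measurable $F:\R^{p\times 2n}\to\mathbb C$,
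\[
 \big|\Cov\big(F(Z),\exp(\ii f(Z))\big)\big|\lesssim\E\|DF\|+n^{3/7}[\Delta F]_4 .
\]
\end{lemma}

The other two are moment computations for the polynomial
\[
 U(Z)=\frac1{n^2}\sum_{k\ne l}\varepsilon_k\varepsilon_lh_{kl},\qquad
 h_{kl}=\tr\big[\Sigma(z_kz_k^\top-I)\Sigma(z_lz_l^\top-I)\big].
\]

\begin{lemma}\label{lem_U}
For fixed $s\in\R$ and $F=\exp(\ii sU)$, we have $[\Delta F]_4\lesssim n^{-1/2}$
and $\E\|DF\|\to0$.
\end{lemma}

\begin{lemma}\label{lem_red}
$L_n-U(Z)\conp0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_ind}]
The number $(n\lambda_j^{(i)})^{1/2}$ is the $j$th singular value of
$\Sigma^{1/2}Z^{(i)}(I_n-n^{-1}\mathbf 1\mathbf 1^\top)$. The sum of the $j$
largest singular values of a matrix is a norm, the Ky Fan norm. Hence
\[
 N_j^{(i)}(Z)=\sum_{l\le j}\sqrt{n\lambda_l^{(i)}}
\]
is a seminorm in $Z$, bounded by $j\|\Sigma\|^{1/2}\|Z\|$. So Lemma
\ref{lem_norm} applies to $f=\sum_{i,j}c_j^{(i)}(N_j^{(i)}-N_{j-1}^{(i)})$. Since
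$3/7<1/2$, Lemma \ref{lem_U} gives $\Cov(\exp(\ii sU),\exp(\ii f))\to0$. By Lemma
\ref{lem_red}, we may replace $U$ by $L_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_many}]
We have $\|\Sigma\|=\alpha_1$ and $4\tr(\Sigma^2)/n\to\sigma:=4y\int t^2\,dH(t)>0$.
Theorem \ref{thm_LC} gives $L_n\cond\mathcal N(0,\sigma^2)$ and
$\hat\sigma_{n,1}\conp\sigma$. The samples are independent, so Theorem
\ref{thm_ZZPZ} and Lemma \ref{lem_mean} give
$\tilde T_{n,2,m}\cond\mathcal N_m(0,\Sigma_{E,m})$ and
$\lambda_j^{(i)}\conp\psi(\alpha_j)>0$. Factoring a difference of squares, we get
\[
 \sqrt n\big(\lambda_j^{(1)}-\lambda_j^{(2)}\big)
 =2\sqrt{\psi(\alpha_j)}\Big(\sqrt{n\lambda_j^{(1)}}-\sqrt{n\lambda_j^{(2)}}\Big)+o_\PR(1).
\]
By Theorem \ref{thm_ind}, the characteristic function of $(L_n,\tilde T_{n,2,m})$
therefore converges to the product of the two limiting characteristic functions.
Slutsky's theorem completes the proof.
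\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_one}]
Since $0\le\kappa_{11,n}\le1$, every subsequence has a further subsequence along
which \ref{A5} holds. Along it, the preceding proof applies with $m=1$, and
$\hat\sigma_{n,2}^2\conp\Sigma_{E,1}$. This limit is positive, because
$\gamma_4^{(i)}\ge1$ and $0<\psi'(\alpha_1)<1$ imply
$V_{11}^{(i)}\ge2\alpha_1^2\psi'(\alpha_1)(1-\psi'(\alpha_1))>0$. Thus
$(T_{n,1},T_{n,2})\cond\mathcal N_2(0,I_2)$ along the further subsequence, and
hence along the full sequence.
\end{proof}

\subsection{Proof of Lemma \ref{lem_norm}}

\textbf{Step 1: linearization.}
Let $N$ be one of the seminorms, and let $g=g(Z)$ be a measurable choice of
subgradient of $N$ at $Z$, say the one of least Frobenius norm. As $N$ is a
seminorm,
\[
 \langle g,Z\rangle=N(Z),\qquad |\langle g,A\rangle|\le N(A)\quad\text{for all }A .
\]
In particular, the error
$R_e=N(Z^e)-N(Z)-g_ed_e=N(Z^e)-\langle g,Z^e\rangle$ is nonnegative. Now $Z^e$ has
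the same law as $Z$, and $\xi_e$ is centered and independent of $g$. Hence
$\E R_e=\E[g_eZ_e]$, and
\begin{equation}\label{eq_key}
 \sum_e\E|R_e|=\E\langle g,Z\rangle=\E N(Z)\lesssim\sqrt n .
\end{equation}
From now on, $g$ and $R$ denote the linear combinations of these arrays that
correspond to $f$. Then
\begin{equation}\label{eq_g}
 \Delta_ef=g_ed_e+R_e,\qquad [R]_1\lesssim\sqrt n,\qquad
 |\langle g,A\rangle|\lesssim\|A\| .
\end{equation}
The last bound extends to complex $A$ by taking real and imaginary parts. For
$A=g$, it gives $\|g\|_F\lesssim1$.

Put $G=\exp(\ii f)$, and define $b_e=b_e(Z,\xi)$ by
\begin{equation}\label{eq_lin}
 G(Z^e)=G(Z)+\ii G(Z)g_e(Z)(\xi_e-Z_e)+b_e(Z,\xi).
\end{equation}
Taylor's formula gives $|b_e|\le|R_e|+g_e^2d_e^2$. We also have
$|b_e|\le|\Delta_ef|+|g_ed_e|\lesssim|d_e|$. Since
$[d]_8\lesssim(2np)^{1/8}\lesssim n^{1/4}$ and $\|g\|_F\lesssim1$, these two bounds
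yield
\[
 [b]_1\lesssim\sqrt n+\E\max_ed_e^2\le\sqrt n+[d]_8^2\lesssim\sqrt n,
 \qquad [b]_8\lesssim n^{1/4}.
\]
By H\"older's inequality,
\begin{equation}\label{eq_b}
 [b]_{4/3}\le[b]_1^{5/7}\,[b]_8^{2/7}\lesssim n^{3/7}.
\end{equation}

\noindent\textbf{Step 2: a covariance identity.}
Obtain $W=W(t)$ from $Z$ by independently keeping each entry with probability $t$
and replacing it by a fresh copy otherwise. Then
\begin{equation}\label{eq_cov}
 \Cov(F(Z),G(Z))=\int_0^1\sum_e\E\Cov_\xi\big(F(Z^e),G(W^e)\big)\,dt .
\end{equation}
To see this, give each entry its own probability $t_e$. The function
$\phi=\E[F(Z)G(W)]$ is affine in $t_e$. It equals $\E[F(Z^e)G(W^e)]$ at $t_e=1$,
and $\E[\E_\xi F(Z^e)\,\E_\xi G(W^e)]$ at $t_e=0$. So $\partial\phi/\partial t_e$
is the $e$th summand in \eqref{eq_cov}, and integrating along the diagonal of the
cube proves the identity.
\medskip

\noindent\textbf{Step 3: conclusion.}
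Insert \eqref{eq_lin}, with $W$ in place of $Z$. Terms that do not involve $\xi$
drop out of $\Cov_\xi$, so
\[
 \sum_e\Cov_\xi\big(F(Z^e),G(W^e)\big)
 =\ii G(W)\langle g(W),DF\rangle+\sum_e\Cov_\xi\big(\Delta_eF,b_e(W,\xi)\big).
\]
By \eqref{eq_g}, the first term has modulus $\lesssim\|DF\|$. The pair $(W,\xi)$
has the same law as $(Z,\xi)$, so by H\"older's inequality the second term has
expected modulus at most $2[\Delta F]_4[b]_{4/3}$. The lemma follows from
\eqref{eq_b} and \eqref{eq_cov}. \qed

\subsection{Proof of Lemma \ref{lem_U}}

Up to terms that do not involve $z_k$, the polynomial $U$ equals
$z_k^\top M_kz_k$, where
\[
 M_k=\frac{2\varepsilon_k}{n^2}\sum_{l\ne k}\varepsilon_l\,\Sigma(z_lz_l^\top-I)\Sigma
\]
is independent of $z_k$. Let $\Gamma$ be the matrix with columns $2M_kz_k$, which
is the gradient of $U$. For $e=(a,k)$,
\[
 \Delta_eU=\Gamma_ed_e+(M_k)_{aa}d_e^2 .
\]
Each entry of $n^2M_k$ is a sum of $2n-1$ independent centered variables, whose
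fourth moments are bounded by \eqref{eq_basic}. Hence
$\E(M_k)_{aa'}^4\lesssim n^{-6}$. Conditioning on $M_k$, and using the
Cauchy--Schwarz inequality and \eqref{eq_basic}, we get
\[
 \E(\Delta_eU)^4\lesssim\E\Big(\sum_{a'}(M_k)_{aa'}^2\Big)^2\lesssim n^{-4}.
\]
As $|\Delta_eF|\le|s\Delta_eU|$, this proves $[\Delta F]_4\lesssim n^{-1/2}$.

Next, $\Delta_eF=\ii sF(Z)\Gamma_ed_e+\rho_e$ with
$|\rho_e|\lesssim|(M_k)_{aa}|d_e^2+(\Delta_eU)^2$, so that
$\E|\rho_e|^2\lesssim n^{-3}$. Since $\E_\xi[\xi_ed_e]=1$,
\[
 \E\|DF-\ii sF(Z)\Gamma\|_F^2\le\sum_e\E|\rho_e|^2\lesssim n^{-1}.
\]
It remains to show that $\E\|\Gamma\|\to0$. With $J=\diag(\varepsilon_k)$, and
because $\sum_l\varepsilon_l=0$,
\[
 \Gamma=\frac4{n^2}\Big(\Sigma ZJZ^\top\Sigma ZJ
 -\Sigma Z\diag(z_k^\top\Sigma z_k)+\Sigma^2Z\Big).
\]
Thus $\|\Gamma\|\lesssim n^{-2}(\|Z\|^3+\|Z\|)=O_\PR(n^{-1/2})$ by
\eqref{eq_basic}. Moreover, $\|\Gamma\|$ is uniformly integrable, since
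$\E\|\Gamma\|_F^2=4\sum_k\E\|M_k\|_F^2\lesssim1$. Hence $\E\|\Gamma\|\to0$. \qed

\subsection{Proof of Lemma \ref{lem_red}}

This is the usual reduction to the leading term of $L_n$; compare \cite{LC}. By
shift invariance, we may take the pooled observations to be
$x_k=\Sigma^{1/2}z_k$, $k\le2n$. By \eqref{eq_basic},
$\E(x_k^\top x_l)^4\lesssim n^2$ for $k\ne l$. So every summand in the definition
of $L_n$ has second moment $O(n^2)$, and so has
\[
 h_{kl}=(x_k^\top x_l)^2-x_k^\top\Sigma x_k-x_l^\top\Sigma x_l+\tr\Sigma^2 .
\]

The double sums in $L_n$ add up to $\sum_{k\ne l}\omega_{kl}(x_k^\top x_l)^2$,
where $\omega_{kl}=1/(n)_2$ within a sample and $\omega_{kl}=-1/n^2$ between the
samples. Since $\sum_{l:\,l\ne k}\omega_{kl}=0$, this equals
$\sum_{k\ne l}\omega_{kl}h_{kl}$. The $h_{kl}$, $k<l$, are orthogonal in $L^2$, and
$|\omega_{kl}-\varepsilon_k\varepsilon_l/n^2|\lesssim n^{-3}$. The difference from
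$U$ therefore has second moment $O(n^{-2})$.

In a triple sum, the summands $x_j^\top x_kx_k^\top x_l$ and
$x_{j'}^\top x_{k'}x_{k'}^\top x_{l'}$ are orthogonal except in two cases. Either
they use the same three indices, which gives $O(n^3)$ pairs contributing $O(n^2)$
each. Or $\{j,l\}=\{j',l'\}$ and $k\ne k'$, which gives $O(n^4)$ pairs
contributing $\tr\Sigma^4=O(n)$ each. After normalization, the second moment is
$O(n^5/n^6)$.

In a quadruple sum, two summands are orthogonal unless they use the same four
indices. After normalization, the second moment is $O(n^4n^2/n^8)$. \qed

\appendix
\section{Appendix}\label{sec_app}

\subsection{Background results}

\begin{theorem}[\cite{La}]\label{thm_Latala}
There is a universal constant $C$ such that every matrix $X$ with independent
centered entries satisfies
\[
 \E\|X\|\le C\Big[\max_a\Big(\sum_k\E X_{ak}^2\Big)^{1/2}
 +\max_k\Big(\sum_a\E X_{ak}^2\Big)^{1/2}
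 +\Big(\sum_{a,k}\E X_{ak}^4\Big)^{1/4}\Big].
\]
\end{theorem}

\begin{theorem}[Theorems 1 and 2 in \cite{LC}]\label{thm_LC}
Assume $\mathsf H_0$, \ref{A1}, \ref{A2}, $\tr\Sigma^2\to\infty$ and
$\tr\Sigma^4=o((\tr\Sigma^2)^2)$. With $\sigma_{n,1}=4\tr(\Sigma^2)/n$, we have
$L_n/\sigma_{n,1}\cond\mathcal N(0,1)$ and $\hat\sigma_{n,1}/\sigma_{n,1}\conp1$.
\end{theorem}

\begin{theorem}[Theorem 2.2 in \cite{ZZPZ}]\label{thm_ZZPZ}
Assume \ref{A1}--\ref{A5}, and let
$\tilde S_n^{(i)}=n^{-1}\Sigma^{1/2}Z^{(i)}Z^{(i)\top}\Sigma^{1/2}$. There are
numbers $\theta_{j,n}\to\psi(\alpha_j)$, determined by $n$ and $\Sigma$, such that
\[
 \sqrt n\,\big(\lambda_j(\tilde S_n^{(i)})-\theta_{j,n}\big)_{j\le K}
 \cond\mathcal N_K(0,V^{(i)}),\qquad i=1,2 .
\]
\end{theorem}

\subsection{Subtracting the sample mean}

Theorem \ref{thm_ZZPZ} is stated for data with known mean. For the passage to
$S_n^{(i)}$, the authors of \cite{LDD} refer to the supplement of \cite{ZZPZ}. We
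include a direct argument for completeness. It concerns only the marginal law of
the eigenvalues in one sample, and is not used in Theorem \ref{thm_ind}.

\begin{lemma}\label{lem_mean}
Under \ref{A1}--\ref{A5}, we have
$\lambda_j(\tilde S_n^{(i)})-\lambda_j(S_n^{(i)})=O_\PR(1/n)$ for $j\le K$.
\end{lemma}

\begin{proof}
Drop the indices $i$ and $n$ and take $\mu=0$, so that
$S=\tilde S-\bar x\bar x^\top$. Let $v_j$ be orthonormal eigenvectors of $\tilde S$
for the eigenvalues $\lambda_j(\tilde S)$. The $K$ differences in the lemma are
nonnegative. Their sum is at most $\sum_{j\le K}(v_j^\top\bar x)^2$, because
$\sum_{j\le K}\lambda_j(S)\ge\sum_{j\le K}v_j^\top Sv_j$. So it suffices to show
that $v_j^\top\bar x=O_\PR(n^{-1/2})$ for $j\le K$.

We first show that, for nonrandom unit vectors $u$ and fixed
$\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{eq_iso}
 u^\top\varphi(\tilde S)\bar x=O_\PR(n^{-1/2}).
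\end{equation}
By the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da}, $\varphi(\tilde S)$ is
the integral of $R=(\tilde S-\zeta)^{-1}$ against a compactly supported weight on
$\mathbb C$ of size $O(|\operatorname{Im}\zeta|^q)$, where $q$ can be chosen
freely. It is therefore enough to prove $\E|u^\top R\bar x|\lesssim n^{-1/2}$ for
bounded $\zeta$, where $\lesssim$ may now also hide a fixed power of
$1/|\operatorname{Im}\zeta|$.

Let $R_k$ and $R_{kl}$ be the resolvents with the indicated observations omitted.
Then $Rx_k=\beta_kR_kx_k$ with $\beta_k=(1+x_k^\top R_kx_k/n)^{-1}$. Both $\beta_k$
and $\beta=(1+\tr(\Sigma R)/n)^{-1}$ are bounded by
$|\zeta|/|\operatorname{Im}\zeta|$. Given $R_k$, the form $x_k^\top R_kx_k$ has
variance $\lesssim n$, and $R-R_k$ has rank at most one. Hence
$\E|\beta_k-\beta|^2\lesssim1/n$. The variables $a_k=u^\top R_kx_k$ satisfy
$\E|a_k|^2\lesssim1$, so
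\[
 \E|u^\top R\bar x|=\E\Big|\frac1n\sum_k\beta_ka_k\Big|
 \lesssim n^{-1/2}+\E\Big|\frac1n\sum_ka_k\Big| .
\]
For $k\ne l$, put $a_{kl}=u^\top(R_k-R_{kl})x_k$. Since $x_k$ and $x_l$ are
centered, $\E[a_k\overline{a_l}]=\E[a_{kl}\overline{a_{lk}}]$. Moreover,
$|a_{kl}|\lesssim n^{-1}|u^\top R_{kl}x_l|\,|x_l^\top R_{kl}x_k|$, which gives
$\E|a_{kl}|^2\lesssim1/n$. Thus $\E|n^{-1}\sum_ka_k|^2\lesssim1/n$, and
\eqref{eq_iso} follows.

Now let $Q$ be the projection onto the orthogonal complement of $u_1,\dots,u_K$.
Lower the spikes of $\Sigma$ to values $\alpha_1'>\dots>\alpha_K'$ slightly below
$\alpha_K$. This preserves \ref{A1}--\ref{A5} and does not change $Q\tilde SQ$. By
Theorem \ref{thm_ZZPZ} for the modified model,
$\|Q\tilde SQ\|\le\psi(\alpha_1')+o_\PR(1)$. Here
$\psi(\alpha_1')<\psi(\alpha_K)<\dots<\psi(\alpha_1)$, since $\psi'>0$ on
$[\alpha_K',\infty)$. We also have
\[
 \lambda_{K+1}(\tilde S)\le\|Q\tilde SQ\|,\qquad
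 \lambda_j(\tilde S)^{1/2}=\|\tilde S^{1/2}v_j\|
 \le\|Q\tilde SQ\|^{1/2}+\|\tilde S\|^{1/2}\|(I-Q)v_j\| .
\]
Fix $j\le K$, and choose $\varphi$ with small support and equal to $1$ near
$\psi(\alpha_j)$. With probability tending to one, the first inequality gives
$\varphi(\tilde S)=v_jv_j^\top$, and the second gives $\|(I-Q)v_j\|\ge c$ for a
constant $c>0$. Applying \eqref{eq_iso} to $u=u_1,\dots,u_K$ yields
$\|(I-Q)v_j\|\,|v_j^\top\bar x|=O_\PR(n^{-1/2})$, as required.
\end{proof}

\end{document}
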